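\documentclass[letterpaper]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Se}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\Dist}{\mathrm{Distortion}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Two Proposers and Three Referees: Optimal Squared Distortion\\ with Constant Sample Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider metric social choice mechanisms that ask a constant number of ordinal queries, however many voters and alternatives there are. Fain, Goel, Munagala and Prabhu showed that their three-query mechanism, Random Referee, has \textit{Squared Distortion} at most 21. Squared Distortion is the second moment of the ratio between the achieved and the optimal social cost.

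We determine the optimal Squared Distortion for every constant number of queries. It is infinite for at most two queries, 13 for three or four, and 9 for five or more. Random Referee attains 13. The value 9 is attained by \textit{Random Jury}, in which three random agents vote between the favorites of two others. More generally, for every $m\ge 1$ the optimal $m$th moment under constant sample complexity is exactly $3^m$, and $\Theta(m^2)$ sampled agents are necessary and sufficient to reach it. Finally, given complete rankings, we obtain Squared Distortion at most $55/7<7.86$, below the value 9 of the best deterministic rule. The optimum for complete rankings remains open, and lies between 5 and $55/7$.
\end{abstract}

\section{Introduction}
A city that must settle on one budget has too many residents to interview and too many possible budgets to rank. It can, however, put a few simple questions to a few residents. Following Fain, Goel, Munagala and Prabhu~\cite{FGMP}, we allow two kinds of question.

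\begin{description}
\item[Top-$k$ Query.] An agent lists her $k$ best alternatives, where $k$ is a constant. The case $k=1$ is a \textbf{favorite} query.
\item[Comparison Query.] An agent is shown two alternatives and names the one she prefers.
\end{description}

A mechanism has \textit{constant sample complexity} if the number of questions is bounded independently of the size of the election. We judge it in the metric model~\cite{ABEPS}, where costs are distances that the mechanism cannot see. The \textit{Distortion} of an outcome is its total cost divided by the least possible total cost.

Such a mechanism must be randomized, and the city runs it only once. A small expected Distortion is then of limited use if the mechanism occasionally returns a very bad budget. For example, returning the favorite of one random agent has expected Distortion at most 3~\cite{AP}, but its second moment is unbounded~\cite{FGMP}. We ask how small the second and higher moments can be made, and how many agents this takes.

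\section{Results}
The main theorem of~\cite{FGMP} is that Random Referee has Squared Distortion at most 21, and hence Distortion at most 4.583. To our knowledge, 21 has remained the best bound for constant sample complexity. The best bound we know of for arbitrary rules is 9. It comes from the deterministic rules of Distortion 3~\cite{GHS,KK}, which consult every agent.

\medskip
\noindent{\bf Random Jury: Optimal Squared Distortion.}
In Section~\ref{sec:jury} we show that Random Referee has Distortion exactly 3 and Squared Distortion exactly 13. Our main result, Theorem~\ref{thm:jury}, is that replacing the referee by a majority of three lowers the Squared Distortion to 9. We prove matching lower bounds, which give the following table.
\begin{center}
\begin{tabular}{l|ccc}
Number of queries & at most 2 & 3 or 4 & any constant $\ge5$\\ \hline
Optimal Squared Distortion & $\infty$ & 13 & 9
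\end{tabular}
\end{center}
The first column is essentially known~\cite{FFM}.

\medskip
\noindent{\bf Random Veto: All Moments.}
No mechanism of constant sample complexity has $m$th moment below $3^m$. In Section~\ref{sec:veto} we attain this value exactly, for every real $m\ge1$, by sampling $O(m^2)$ agents. We also show that $\Omega(m^2)$ agents are needed. The previous bound was $17^m$, with $2m-1$ agents~\cite{FFM}.

\medskip
\noindent{\bf Complete Rankings.}
It is also asked in~\cite{FGMP} where the optimal Squared Distortion lies, between 4 and 21, when all rankings are available. In Section~\ref{sec:full} we narrow this range to $[5,55/7]$. Thus complete rankings are strictly more powerful than any constant number of queries.

\medskip
\noindent{\bf Techniques.}
An agent who prefers a distant alternative to a near one limits the cost of the distant alternative, and she must herself be far from the optimum. For Random Referee these two facts give the exact bound one pair of proposals at a time. For Random Jury the corresponding inequality for pairs can fail slightly. We repair it by a transfer between pairs whose average is harmless (Lemma~\ref{lem:transfer}). For higher moments we split the cost into distance levels and control each level with a supermartingale (Lemma~\ref{lem:exp}).

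\section{Related Work}
\noindent{\bf Moments of Distortion.}
Squared Distortion was proposed in~\cite{FGMS}. Apart from~\cite{FGMP}, the closest work is that of Fain, Fan and Munagala~\cite{FFM}. They show that $2m-1$ sampled agents are necessary and sufficient for the $m$th moment to be bounded. They also obtain $(11+o(1))^m$ when the whole electorate votes on $m$ sampled proposals. They leave the exact constants open.

\medskip
\noindent{\bf Veto Rules and Sampling.}
Gkatzelis, Halpern and Shah~\cite{GHS} gave the first deterministic rule of Distortion 3. Kizilkaya and Kempe~\cite{KK} achieved the same with Plurality Veto, and also studied the randomized rule that stops the vetoes early. Our veto mechanisms are versions of that rule. Anagnostides, Fotakis and Patsilinakos~\cite{AFP} obtain Distortion $3+\epsilon$ from a sample of agents whose size grows with the number of alternatives.

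\medskip
\noindent{\bf Expected Distortion with Complete Rankings.}
The best known lower bound is about 2.1126~\cite{CR}. Charikar, Ramakrishnan, Wang and Wu~\cite{CRWW} obtained 2.753 by mixing maximal lotteries with a second rule. Frank~\cite{Frank} and Ye~\cite{Ye} reached $5/2$ by mixing them with a veto lottery, and stable lotteries now give about 2.136~\cite{Shah} and 2.1248~\cite{CFHRWY}. These are bounds on the first moment only. Section~\ref{sec:full} follows the mixing approach of~\cite{CRWW,Frank,Ye}. Our parametrization by distances to the optimum, and its decomposition into levels, are adapted from~\cite{CR,CRWW}.

\section{Preliminaries}
A finite set $N$ of agents and a finite set $\Se$ of alternatives lie in a (pseudo)metric space with distance $d$. Each agent $u$ ranks $\Se$ by increasing distance, with ties broken in an arbitrary fixed way. Her favorite is $p_u$. The social cost of $a\in\Se$ is $SC(a)=\sum_{u\in N}d(u,a)$, and $a^*$ minimizes it. Mechanisms may be randomized and adaptive. A \emph{random agent} is always uniform in $N$ and independent of all other draws.

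\begin{definition}
Let $\Dist(a)=SC(a)/SC(a^*)$. For real $m\ge1$, the \textbf{$m$th moment} of a mechanism with output $c$ is the supremum of $\E[\Dist(c)^m]$ over all instances with $SC(a^*)>0$. The first moment is the \textbf{Distortion} of the mechanism, and the second is its \textbf{Squared Distortion}.
\end{definition}

\noindent{\bf Excess Cost.}
Let $Z_u=d(u,a^*)$. In all upper bounds we scale $d$ so that $\E_u Z_u=1$. For $a\in\Se$ and $w\in N$ define
\[
r(a)=\tfrac12 d(a,a^*),\qquad X_w(a)=\tfrac12\max\{0,\,d(w,a)-Z_w\},\qquad y(a)=\E_wX_w(a).
\]
Write $\varphi(y)=y+y^2$. Then
\begin{equation}\label{eq:dist}
\Dist(a)\le1+2y(a),\qquad \Dist(a)^2\le 1+4\varphi(y(a)).
\end{equation}
The triangle inequality, together with $d(u,p_u)\le Z_u$, gives
\begin{equation}\label{eq:basic}
r(a)-Z_w\le X_w(a)\le r(a),\qquad r(p_u)\le Z_u .
\end{equation}
Also, if $w$ prefers $a$ to $b$, then $X_w(a)\le X_w(b)$. These facts are all that our upper bounds use about the metric.

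\medskip
\noindent{\bf Levels.}
For $\tau\ge0$ let $\beta(\tau)=\Pr_w[Z_w>\tau]$ and $e_\tau(a)=\Pr_w[X_w(a)>\tau]$. Then
\[
\int_0^\infty\beta(\tau)\,d\tau=1,\qquad \int_0^\infty e_\tau(a)\,d\tau=y(a),
\]
and $e_\tau(a)=0$ whenever $r(a)\le\tau$.

\section{Random Jury and Squared Distortion}\label{sec:jury}
We first state the lower bounds for the whole paper. Both theorems are proved in the appendix.

\begin{theorem}\label{thm:hidden}
For every $m\ge1$, every mechanism of constant sample complexity has $m$th moment at least $3^m$.
\end{theorem}

\begin{theorem}\label{thm:few}
Suppose a mechanism consults at most $Q$ agents, who may reveal their complete rankings.
\begin{enumerate}
\item[(a)] If $Q\le2$, its Squared Distortion is infinite.
\item[(b)] If $Q\le4$, its Squared Distortion is at least 13.
\item[(c)] If $m>2$ and $Q\le m^2/9$, its $m$th moment is greater than $3^m$.
\end{enumerate}
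Moreover, every mechanism has Squared Distortion at least 5.
\end{theorem}

\begin{definition}
Ask two random agents $u,v$ for their favorites. \textbf{Random Referee}~\cite{FGMP} asks one random agent to compare $p_u$ with $p_v$ and returns her choice. \textbf{Random Jury} asks three random agents to compare them and returns the choice of the majority.
\end{definition}

Given two proposals, name them $g$ and $b$ so that $r(g)\le r(b)$. Throughout this section,
\[
s=r(g),\qquad t=r(b),\qquad \delta=t-s,
\]
and $q$ is the fraction of agents who prefer $b$ to $g$. If $g=b$ we set $q=0$.

\begin{lemma}\label{lem:pair}
We have $y(g)\le s$, $\;y(b)\le s+(1-q)\delta$, and $q\delta\le1$.
\end{lemma}
\begin{proof}
The first bound follows from~\eqref{eq:basic}. An agent $w$ who prefers $b$ satisfies $t-Z_w\le X_w(b)\le X_w(g)\le s$. Every other agent has $X_w(b)\le t$. Hence $y(b)\le qs+(1-q)t$. Moreover, a fraction $q$ of the agents have $Z_w\ge\delta$, so $q\delta\le\E_wZ_w=1$.
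\end{proof}

\noindent{\bf The Exact Value for Random Referee.}

\begin{theorem}\label{thm:referee}
Random Referee has Distortion 3 and Squared Distortion 13.
\end{theorem}
\begin{proof}
The lower bounds are Theorems~\ref{thm:hidden} and~\ref{thm:few}(b). Fix the proposals. The output $c$ is $b$ with probability $q$, so Lemma~\ref{lem:pair} gives $\E\,y(c)\le s+q(1-q)\delta\le(s+t)/2$. It also gives
\begin{align*}
\E\,\varphi(y(c))&\le\varphi(s)+q(1-q)\delta\,\bigl(1+2s+(1-q)\delta\bigr)\\
&=s+s^2+2q(1-q)s\delta+(1-q)\delta\,\bigl(q+(1-q)q\delta\bigr)\\
&\le s+s^2+s\delta+\delta\;=\;t+st .
\end{align*}
Now average over the proposals. By~\eqref{eq:basic} and independence, $\E[s+t]\le2$ and $\E[st]\le1$. So $\E\,y(c)\le1$ and $\E\,\varphi(y(c))\le3$, and~\eqref{eq:dist} completes the proof.
\end{proof}

\noindent{\bf Upper Bound for Random Jury.}
The jury selects $b$ with probability $\pi(q)=3q^2-2q^3$. This function is increasing on $[0,1]$ and satisfies $\pi(1-q)=1-\pi(q)$. For the pair $g,b$ put
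\[
V=(1-\pi(q))\,\varphi(y(g))+\pi(q)\,\varphi(y(b)),\qquad U=\frac{s+t}2+st .
\]
By~\eqref{eq:dist}, we need the average of $V$ to be at most 2. The average of $U$ is at most 2, but $V\le U$ can fail for individual pairs. We will see that it fails only when $b$ costs much less than its distance from $a^*$ would allow. Such an alternative repays the deficit when it meets other distant alternatives.

Call $a\in\Se$ \emph{cheap} if $r(a)>1$ and $y(a)\le0.73\,r(a)$. Let $h(a)=0.03\,r(a)$ if $a$ is cheap, and $h(a)=0$ otherwise. Decimals in the next proof are exact numbers.

\begin{lemma}\label{lem:transfer}
For every pair $g,b$,
\[
U-V\;\ge\;h(g)\,(r(b)-1)+h(b)\,(r(g)-1).
\]
\end{lemma}
\begin{proof}
Let $\kappa(q)=\pi(q)(1-q)$ and $\ell(q)=q(1-q)(3-2q)$, so that $\kappa(q)=q\,\ell(q)$. On $[0,1]$, the function $\kappa$ is maximized at $(15-\sqrt{33})/16$. The function $\ell$ increases up to its maximum at $(5-\sqrt7)/6>0.39$. Evaluating gives
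\begin{equation}\label{eq:numbers}
\kappa(q)\le0.27,\qquad \ell(q)\le0.53,\qquad \ell(q)<\tfrac12\ \text{ for }q\le0.29 .
\end{equation}
By Lemma~\ref{lem:pair}, $V\le\overline V:=(1-\pi(q))\varphi(s)+\pi(q)\varphi(s+(1-q)\delta)$. Since $U=\varphi(s)+\delta(\frac12+s)$,
\begin{equation}\label{eq:gap}
U-\overline V=\delta\Bigl[\tfrac12-\kappa(q)\bigl(1+(1-q)\delta\bigr)+s\bigl(1-2\kappa(q)\bigr)\Bigr].
\end{equation}
Because $q\delta\le1$, we have $\kappa(q)(1+(1-q)\delta)=\ell(q)(q+(1-q)q\delta)\le\ell(q)$. Therefore
\begin{equation}\label{eq:gap2}
U-V\;\ge\;U-\overline V\;\ge\;\delta\,(0.46s-0.03).
\end{equation}

\smallskip\noindent\emph{Case 1: $s\le1$.}
Here $h(g)=0$, so the right side of the lemma is $h(b)(s-1)\le0$. We may thus assume $U<V$. Then~\eqref{eq:gap2} gives $s<0.07$, and~\eqref{eq:gap} gives
\[
\tfrac12<\kappa(q)\bigl(1+(1-q)\delta\bigr)\le\ell(q).
\]
By~\eqref{eq:numbers}, this forces $q>0.29$. It then forces $\delta>1$, because $0.27\cdot1.71<\frac12$. Hence $t>1$ and
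\[
y(b)\le s+0.71\delta\le0.73(s+\delta),
\]
where the last step uses $0.27s<0.02\delta$. So $b$ is cheap. Now~\eqref{eq:gap2} yields $U-V\ge-0.03\,\delta(1-s)\ge h(b)(s-1)$.

\smallskip
From now on $s>1$, so~\eqref{eq:gap2} gives
\begin{equation}\label{eq:gap3}
U-V\ge U-\overline V\ge0.43\,s\delta\ge0 .
\end{equation}
Each cheap member of the pair contributes at most $0.03\,st$ to the right side of the lemma. If neither is cheap, we are done.

\smallskip\noindent\emph{Case 2: $s>1$ and both are cheap.}
We need $U-V\ge0.06\,st$. If $\delta\ge t/7$, this follows from~\eqref{eq:gap3}. Otherwise $t<7s/6$, so $y(g)$ and $y(b)$ are both at most $0.73t<0.86s$. Then $V\le s+0.74s^2$, while $U\ge s+st$. Thus $U-V\ge0.26\,st$.

\smallskip\noindent\emph{Case 3: $s>1$ and exactly one is cheap.}
We need $U-V\ge0.03\,st$. If $\delta\ge t/14$, this follows from~\eqref{eq:gap3}, so assume $s>13t/14$. Let $a$ be the cheap member and $a'$ the other. Let $\alpha$ be the fraction of agents who prefer $a$ to $a'$.

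Suppose $\alpha\le1/5$. Agents who prefer $a'$ have $X_w(a')\le X_w(a)$, and the rest have $X_w(a')\le t$. So $y(a')\le y(a)+\alpha t\le0.93t$, and $V\le\varphi(0.93t)\le0.93t+0.87t^2$. On the other hand $U\ge0.96t+st$. Hence
\[
U-V\ge\bigl(1-0.87\cdot\tfrac{14}{13}\bigr)st\ge0.06\,st .
\]

Suppose $\alpha>1/5$. Then $a$ wins with probability at least $\pi(1/5)=0.104$. In $\overline V$, the value $y(a)$ was replaced by a number that is at least $s$, although $y(a)\le0.73t<s$. Together with $U\ge\overline V$, this gives
\[
U-V\ge0.104\bigl(\varphi(s)-\varphi(0.73t)\bigr)\ge0.104\,(s^2-0.54t^2)
\ge0.104\bigl(\tfrac{13}{14}-0.54\cdot\tfrac{14}{13}\bigr)st\ge0.03\,st.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:jury}
Random Jury has Squared Distortion 9.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:hidden} gives the lower bound. Let $\rho=\E_u\,r(p_u)$ and $\eta=\E_u\,h(p_u)$, so that $\rho\le1$ and $\eta\le0.03$. Both sides of Lemma~\ref{lem:transfer} are symmetric in the two proposals, which are independent. Averaging the lemma therefore gives
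\[
\E\,\varphi(y(c))\le\rho+\rho^2+2\eta(1-\rho)\le\rho+\rho^2+(2+\rho)(1-\rho)=2 .
\]
By~\eqref{eq:dist}, the Squared Distortion is at most $1+4\cdot2=9$.
\end{proof}

Combining Theorems~\ref{thm:hidden}--\ref{thm:jury} settles every query budget.

\begin{corollary}
The least Squared Distortion achievable with at most $Q$ queries is infinite for $Q\le2$, equals 13 for $Q\in\{3,4\}$, and equals 9 for every fixed $Q\ge5$.
\end{corollary}

\section{Higher Moments: Random Veto}\label{sec:veto}
We now match Theorem~\ref{thm:hidden} for every $m$. The mechanism runs the early-stopping version of Plurality Veto~\cite{KK} on a sample, with a fresh agent for each veto. Fix $m\ge1$ and set
\[
\lambda=\lceil22m\rceil,\qquad J=\lambda+1,\qquad T=8J\lambda,\qquad K=T+J .
\]

\begin{definition}
In \textbf{Random Veto}, each of $K$ random agents, the \emph{proposers}, places a token on her favorite alternative. Then $T$ random agents, the \emph{referees}, act in turn. Each removes one token from the alternative she likes least among those that still have a token. One of the $J$ surviving tokens is drawn uniformly, and its alternative is returned.
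\end{definition}

A veto takes fewer than $K$ comparisons. The mechanism thus consults $O(m^2)$ agents and asks $O(m^4)$ queries. We identify a token with its alternative when applying $r$, $X_w$ or $e_\tau$. The key estimate concerns a single level, and is proved in the appendix.

\begin{lemma}\label{lem:exp}
For every $\tau\ge0$, the output $c$ of Random Veto satisfies $\E\exp(\lambda e_\tau(c))\le\exp(\lambda\beta(\tau))$.
\end{lemma}

For high levels we use a cruder bound.

\begin{lemma}\label{lem:tail}
For every $\tau>0$, $\;\Pr[r(c)>\tau]\le K\beta(\tau)\,(16/\tau)^T$.
\end{lemma}
\begin{proof}
Suppose $r(c)>\tau$. Then the proposer of the winning token has $Z>\tau$. Call a draw of an agent \emph{remote} if she has $Z>\tau/2$. A referee $w$ who is not remote has $X_w(c)>\tau/2$ by~\eqref{eq:basic}. The token she removes therefore also has $X_w>\tau/2$, so its proposer is remote. Thus every referee is remote or removes the token of a remote proposer. It follows that at least $T$ draws are remote, apart from the proposer of the winning token. A union bound gives probability at most $K\beta(\tau)\,2^{K+T}\beta(\tau/2)^T$. Finally, $K+T\le3T$, and $\beta(\tau/2)\le2/\tau$ by Markov's inequality.
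\end{proof}

\begin{theorem}\label{thm:veto}
The $m$th moment of Random Veto is $3^m$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:hidden} gives the lower bound. Let $\psi(y)=(1+2y)^m$ and $L=3\lambda/(2m)\ge33$. Put
\[
y_1=\int_0^Le_\tau(c)\,d\tau,\qquad \mu=\int_L^\infty\beta(\tau)\,d\tau\in[0,1].
\]
Then $y_1-(1-\mu)=\int_0^L(e_\tau(c)-\beta(\tau))\,d\tau$. As $\lambda/L=2m/3$, Jensen's inequality and Lemma~\ref{lem:exp} give
\[
\E\exp\Bigl(\tfrac{2m}3(y_1-1+\mu)\Bigr)\le\frac1L\int_0^L\E\exp\bigl(\lambda(e_\tau(c)-\beta(\tau))\bigr)\,d\tau\le1 .
\]
Since $1+2y\le3\exp(\frac23(y-1))$, it follows that $\E\,\psi(y_1)\le3^me^{-2m\mu/3}$.

Next, $y_1\le L$ and $y(c)-y_1\le\max\{0,r(c)-L\}$. The function $\psi$ is convex and increasing, so
\[
\E\bigl[\psi(y(c))-\psi(y_1)\bigr]\le\int_L^\infty\psi'(\tau)\Pr[r(c)>\tau]\,d\tau .
\]
For $\tau\ge32$ we have $\psi'(\tau)\le2m(3\tau)^m$. By Lemma~\ref{lem:tail}, the integrand is at most
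\[
\beta(\tau)\cdot2mK\,48^m\,2^{-(T-m)}\le\beta(\tau)\cdot4T^2\,2^{7m-T}\le\beta(\tau),
\]
where we used $K\le2T$ and $T\ge3872m$. Hence $\E\,\psi(y(c))\le3^me^{-2m\mu/3}+\mu$. This bound is convex in $\mu$. It equals $3^m$ at $\mu=0$, and it is below $3^m$ at $\mu=1$ because $3(1-e^{-2/3})>1$. Now apply~\eqref{eq:dist}.
\end{proof}

With Theorems~\ref{thm:hidden} and~\ref{thm:few}(c), we obtain the following.

\begin{corollary}
For every $m\ge1$, the optimal $m$th moment under constant sample complexity is $3^m$. The least number of agents that must be consulted to attain it is $\Theta(m^2)$.
\end{corollary}

\section{Squared Distortion with Complete Rankings}\label{sec:full}
The bound of 9 in Theorem~\ref{thm:hidden} arises because a few queries cannot find a compromise that is nobody's favorite. With complete rankings, a maximal lottery~\cite{Kreweras,Fishburn} can. Let $\sigma(a,b)$ be the fraction of agents who prefer $a$ to $b$, with $\sigma(a,a)=\frac12$. A \emph{maximal lottery} is a distribution $P$ on $\Se$ with $\E_{b\sim P}\,\sigma(a,b)\le\frac12$ for all $a\in\Se$. One exists by the minimax theorem. Equality holds for each $a$ in the support, since the average over $a\sim P$ is $\frac12$.

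\begin{definition}
In \textbf{Partial Veto}, every agent places five tokens on her favorite. Then every agent, in any order, vetoes three times, as in Random Veto. The alternative of a uniformly random surviving token is returned.
\end{definition}

The two rules have opposite dependence on the spread of the distances $Z_u$, which we measure by
\[
\Delta=\int_0^\infty\beta(\tau)(1-\beta(\tau))\,d\tau=\tfrac12\,\E_{u,v}|Z_u-Z_v| .
\]

\begin{lemma}\label{lem:partial}
The output $c$ of Partial Veto satisfies $\E\,\varphi(y(c))\le2(1-\Delta)$.
\end{lemma}
\begin{proof}
Fix $\tau$, write $\beta=\beta(\tau)$, and call a token \emph{far} if its proposer has $Z>\tau$. Only far tokens can have $X_w>\tau$ for some $w$. In particular $e_\tau(c)=0$ if $\beta=0$, so assume $\beta>0$. Let $a$ maximize $e_\tau$ among the survivors, and write $e_\tau(a)=x\beta$. An agent with $X_w(a)>\tau$ removes only tokens with $X_w>\tau$, and these are far. So at most $(5-3x)\beta|N|$ of the $2|N|$ survivors are far, and
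\[
\E\,\varphi\bigl(e_\tau(c)/\beta\bigr)\le\tfrac12(5-3x)\beta\,\varphi(x)\le2\beta .
\]
The last step holds because $4-(5-3x)\varphi(x)=(x-1)^2(3x+4)$. Jensen's inequality for the probability measure $\beta(\tau)\,d\tau$ now gives $\E\,\varphi(y(c))\le2\int_0^\infty\beta(\tau)^2\,d\tau=2(1-\Delta)$.
\end{proof}

Step 1 of the next proof is the argument of~\cite{CRWW} in our notation. See also~\cite{CGRW} for bounds on alternatives in the support, as in Step 2.

\begin{lemma}\label{lem:ml}
If $c$ is drawn from a maximal lottery $P$, then $\E\,\varphi(y(c))\le1+5\Delta$.
\end{lemma}
\begin{proof}
\emph{Step 1: $\E\,e_\tau(c)\le\min\{\frac12,\beta(\tau)\}$ for every $\tau$.}
Let $\gamma=\Pr[r(c)>\tau]$. We may assume $\gamma>0$. Draw $B$ from $P$ conditioned on $r>\tau$. Independently draw $A$ from $P$ conditioned on $r\le\tau$, or let $A=a^*$ if $\gamma=1$. Then $\E\,\sigma(A,B)\le\frac12$. For $\gamma=1$ this is the definition of $P$. For $\gamma<1$ it holds because $B$ ties on average both with a draw from $P$ and with an independent copy of itself.

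An agent with $X_w(B)>\tau$ prefers $A$ to $B$, so $\E\,e_\tau(c)\le\gamma/2$. An agent with $Z_w\le\tau$ has $X_w(B)>0$ and prefers $a^*$ to $B$, so $\sigma(a^*,B)\ge1-\beta(\tau)$. Transitivity of rankings gives $\sigma(a^*,A)\ge\sigma(a^*,B)-\sigma(A,B)$. Hence
\[
\tfrac12\ge\E\,\sigma(a^*,c)\ge\gamma\bigl(1-\beta(\tau)\bigr)+(1-\gamma)\bigl(\tfrac12-\beta(\tau)\bigr),
\]
that is, $\gamma\le2\beta(\tau)$. This proves Step 1. Integrating over $\tau$ gives $\E\,y(c)\le1$.

\smallskip\noindent\emph{Step 2: $y(a)\le3$ for every $a$ in the support.}
Draw $c\sim P$ and a random agent $w$. With probability at least $\frac12$, either $c=a$ or $w$ prefers $a$ to $c$. On this event $r(a)-Z_w\le X_w(a)\le X_w(c)$. Thus $r(a)/2\le\E[Z_w+X_w(c)]\le2$. Off the event, $X_w(a)\le r(a)$. Therefore $y(a)\le\E\,y(c)+r(a)/2\le3$.

\smallskip\noindent\emph{Step 3.}
For $y\in[0,3]$ we have $\varphi(y)\le2y+3\max\{0,y-1\}$. Also $\max\{0,y(c)-1\}\le\int_1^\infty e_\tau(c)\,d\tau$. By Step 1,
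\[
\E\,\varphi(y(c))\le\int_0^\infty\min\{1,2\beta(\tau)\}\,d\tau+3\int_1^\infty\beta(\tau)\,d\tau .
\]
The first integral is at most $1+2\Delta$, since $\min\{1,2\beta\}\le\beta+2\beta(1-\beta)$. The second integral equals $\E\max\{0,Z_u-1\}=\frac12\E|Z_u-1|$, which is at most $\Delta$ by Jensen's inequality.
\end{proof}

\begin{theorem}\label{thm:full}
Running Partial Veto with probability $5/7$, and drawing from a maximal lottery otherwise, has Squared Distortion at most $55/7$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:partial} and~\ref{lem:ml}, $\E\,\varphi(y(c))\le\frac57\cdot2(1-\Delta)+\frac27(1+5\Delta)=\frac{12}7$. Apply~\eqref{eq:dist}.
\end{proof}

\section{Open Directions}
We have not determined the optimal Squared Distortion with complete rankings. It lies between 5 and $55/7$, and we know of no instance that forces more than 5. The stable lotteries of~\cite{Shah,CFHRWY} are natural candidates for a better upper bound.

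For the optimal $m$th moment we know the number of agents up to a constant factor. The number of queries is only known to lie between $\Omega(m^2)$ and $O(m^4)$. It would be interesting to know whether a constant number of queries per sampled agent is enough.

\section*{Appendix}
\subsection*{Proof of Theorem~\ref{thm:hidden}}
We hide the optimum in an instance like those used against rules that see only favorites~\cite{GAX}. Let the mechanism ask at most $Q$ top-$k$ or comparison queries, and take $n$ agents. Each agent has $k$ personal alternatives, at distance 1 from her and 3 from every other agent. There are $n$ further alternatives. One of these, $a^*$, is chosen uniformly at random and is at distance 1 from all agents. The others are at distance 3 from all agents. Distinct agents are at distance 2, as are distinct alternatives. This is a metric. Each agent ranks her personal alternatives first, then $a^*$, and then the rest in a fixed order.

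The answer to a query that does not name $a^*$ does not depend on which alternative is $a^*$. Fix the random choices of the mechanism and run it with these answers. It names at most $2Q+1$ alternatives, including its output. If $a^*$ is not among them, the true run is the same. So the output is $a^*$ with probability at most $(2Q+1)/n$. Every other alternative has Distortion at least $3-2/n$. For some choice of $a^*$, the expected $m$th power of the Distortion is therefore at least $(1-(2Q+1)/n)(3-2/n)^m$. Let $n\to\infty$.\qed

\subsection*{Proof of Theorem~\ref{thm:few}}
Fix $\epsilon\in(0,\frac12)$ and take two alternatives. A fair coin decides which of them is $a^*$. Place $a^*$ at 0 on the line and the other alternative $b$ at 2. A uniformly random set of $\lfloor\epsilon n\rfloor$ of the $n$ agents is located at 1 and prefers $b$. (The tie can be removed by an arbitrarily small shift.) The other agents are at 0. As $n\to\infty$, the Distortion of $b$ tends to $D=(2-\epsilon)/\epsilon$.

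We may assume that the mechanism learns the preferences of exactly $Q$ distinct agents. However it selects them, these preferences are distributed as draws without replacement. As $n\to\infty$, their law tends to one of two product distributions $\nu,\nu'$ on $\{0,1\}^Q$, with biases $\epsilon$ and $1-\epsilon$, according to the coin. The probability of returning $b$ is therefore at least $\mathrm{err}_Q-o(1)$, where
\[
\mathrm{err}_Q=\tfrac12\sum_{x}\min\{\nu(x),\nu'(x)\}.
\]
So the $m$th moment is at least $1+\mathrm{err}_Q\,(D^m-1)$.

We have $D^2-1=4(1-\epsilon)/\epsilon^2$, $\;\mathrm{err}_2=\epsilon$, and $\mathrm{err}_4=3\epsilon^2-2\epsilon^3$. Letting $\epsilon\to0$ proves (a) and (b).

For (c), take $\epsilon=\frac12-\frac1m$, so that $D\ge3/(1-2/m)\ge3e^{2/m}$. By the Cauchy--Schwarz inequality,
\[
\mathrm{err}_Q\ge\frac14\Bigl(\sum_x\sqrt{\nu(x)\nu'(x)}\Bigr)^2=\frac14\Bigl(1-\frac4{m^2}\Bigr)^Q\ge\frac14\Bigl(1-\frac{4Q}{m^2}\Bigr)\ge\frac5{36}.
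\]
The $m$th moment is thus at least $\frac5{36}e^2\,3^m>3^m$.

For the last claim, take two agents who disagree about two alternatives. The mechanism returns one of the alternatives, say $b$, with probability at least $\frac12$. Use the line metric above, with one agent at 0 and the other at 1. Then $b$ has Distortion 3, so the Squared Distortion is at least $(1+9)/2=5$.\qed

\subsection*{Proof of Lemma~\ref{lem:exp}}
Write $\beta=\beta(\tau)$, and call a token \emph{far} if its proposer has $Z>\tau$. By~\eqref{eq:basic}, any other token has $X_w\le\tau$ for all $w$. Let $\zeta=1/(8J)$ and $z=1/(8J+1)$. The parameters were chosen so that
\[
(1+\zeta)(1-z)=1,\qquad T\zeta=(K-1)z=\lambda,\qquad Tz\ge\lambda/2 .
\]
Define $H(\beta)=(1+\zeta\beta)^K$ and
\[
R=H(1)e^{-\lambda},\qquad A=\frac{H(1)-1}{e^\lambda-1}=R+\frac{R-1}{e^\lambda-1}.
\]
Since $e^{Kz}\le(1+\zeta)^K\le e^{(T+J)\zeta}$, we have $1\le R\le e^{1/8}$, and so $1\le A\le5/4$.

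\medskip\noindent\emph{Step 1: a supermartingale.}
After $i$ vetoes, let $M_i$ be the number of far tokens left, and let $\theta_i$ be the largest value of $e_\tau$ on a remaining token. With conditional probability $\theta_i$, the next referee $w$ has $X_w>\tau$ on a token attaining this maximum. The token she removes then also has $X_w>\tau$, so it is far. Hence, given the past,
\[
\E\,(1+\zeta)^{M_{i+1}}\le(1+\zeta)^{M_i}(1-z\theta_i).
\]
Thus $(1+\zeta)^{M_i}\prod_{j<i}(1-z\theta_j)^{-1}$ is a supermartingale. Write $M=M_T$ and $\theta=\theta_T$. The $\theta_i$ are nonincreasing, and $M_0$ is binomial with parameters $K$ and $\beta$. Therefore
\begin{equation}\label{eq:Y}
Y:=(1+\zeta)^M(1-z\theta)^{-T}\quad\text{satisfies}\quad\E\,Y\le H(\beta).
\end{equation}

\noindent\emph{Step 2: $H(\beta)-1\le A(e^{\lambda\beta}-1)$.}
The two sides agree at $\beta=0$ and $\beta=1$. It suffices to show that $H$ is a convex function of $e^{\lambda\beta}$, that is, that $H'(\beta)e^{-\lambda\beta}$ is nondecreasing on $[0,1]$. Its logarithmic derivative is $(K-1)\zeta/(1+\zeta\beta)-\lambda\ge(K-1)z-\lambda=0$.

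\medskip\noindent\emph{Step 3: with $x=M/J$, we have $Ax(e^{\lambda\theta}-1)\le Y-1$.}
Suppose first that $e^{\lambda\theta}\ge8/7$. Since $1-z\theta=(1+\zeta(1-\theta))/(1+\zeta)$,
\[
Y=H(1)\,(1+\zeta)^{-(J-M)}\bigl(1+\zeta(1-\theta)\bigr)^{-T}\ge R\,e^{\lambda\theta}\Bigl(1-\frac{1-x}8\Bigr).
\]
So it suffices that $Re^{\lambda\theta}(1-\frac{1-x}8)-1-Ax(e^{\lambda\theta}-1)\ge0$. This expression is affine in $x\in[0,1]$. At $x=0$ it equals $\frac78Re^{\lambda\theta}-1\ge0$. At $x=1$ it equals $(R-1)(e^\lambda-e^{\lambda\theta})/(e^\lambda-1)\ge0$.

Suppose instead that $e^{\lambda\theta}<8/7$, and let $\xi=e^{\lambda\theta}-1$. Then $\xi\le\frac17$ and $\xi\le\frac87\lambda\theta$. By Bernoulli's inequality, $Y\ge(1+\frac x8)(1+\frac{\lambda\theta}2)$. Hence
\[
Y-1\ge x\Bigl(\frac18+\frac{\lambda\theta}2\Bigr)\ge x\Bigl(\frac78+\frac7{16}\Bigr)\xi\ge Ax\xi .
\]

\noindent\emph{Conclusion.}
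Given the survivors, the winning token is far with probability $x$, and then $e_\tau(c)\le\theta$. Otherwise $e_\tau(c)=0$. By Step 3, \eqref{eq:Y} and Step 2,
\[
\E\,e^{\lambda e_\tau(c)}-1\le\E\bigl[x(e^{\lambda\theta}-1)\bigr]\le\frac{\E\,Y-1}A\le\frac{H(\beta)-1}A\le e^{\lambda\beta}-1 .
\]
This proves the lemma.\qed

\end{document}
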